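\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
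\newcommand{\sD}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[The exact order of vanishing]{The exact order of vanishing of\\ Mazur-Tate elements at almost all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank-part of the Mazur-Tate conjecture bounds the order of vanishing of the element $\theta_S$ from below by the Mordell-Weil rank. For elliptic curves without complex multiplication, we determine the order itself at almost all square-free levels $S$. With $p$-adic coefficients, for all but finitely many ordinary $p$ and for $S$ prime to the conductor, it is given by an explicit count of the prime factors of $S$. In positive rank it has size $\log\log S$ and obeys a Gaussian law. With integral coefficients, we prove for almost all $S$ a lower bound which refines the conjectured one. We show that it is an equality under the generalized Riemann hypothesis and the finiteness of the Tate-Shafarevich group.
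\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The order of vanishing of Mazur-Tate elements}
Let $E$ be an elliptic curve over $\Q$ of conductor $N$, rank $r_E$ and root number $\varepsilon_E$, and write $L(E,s)=\sum a_nn^{-s}$. For each level $S\ge1$, Mazur and Tate \cite{MT} assembled the modular symbols of $E$ into an element $\theta_S\in\Q[G_S]$, where $G_S=\Gal(\Q(\mu_S)/\Q)$. If a ring $R$ contains its coefficients and $I_S$ is the augmentation ideal of $R[G_S]$, we put
\[
\ord_R(\theta_S)=\sup\{k\ge0 : \theta_S\in I_S^k\},\qquad \ord_p(\theta_S)=\ord_{\Zp}(\theta_S).
\]
Let $\spl(S)$ count the split multiplicative primes dividing $S$, and let $b_2(S)$ count the good primes $\ell\mid S$ with $a_\ell=2$.

\begin{conj}[Mazur-Tate]\label{conj}
One has $\ord_R(\theta_S)\ge r_E+\spl(S)$.
\end{conj}

From now on $E$ has no complex multiplication. We call a prime $p$ \textit{admissible} if it divides neither $6N$ nor a Tamagawa number of $E$, and $G_\Q\to\mathrm{Aut}(T_p(E))$ is surjective. By \cite{Ser72}, only finitely many primes are not admissible.

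Ota \cite[Theorem 1.2]{Ota} proved Conjecture \ref{conj} for square-free products $S$ of good primes under the following assumption: every $p\notin R^\times$ is admissible, is at least $r_E$ and does not divide $|E(\F_p)|$, and $E(\F_\ell)[p]$ is cyclic for all $\ell\mid S$. He also pointed out that extra zeros occur. Our aim is to find how many there are.

\subsection{The main result}
Let $p$ be admissible. We define the \textit{weight} of a good prime $\ell$ by
\[
w_p(\ell)=\begin{cases}
0&\text{if } a_\ell\not\equiv2 \bmod p,\\
1&\text{if } a_\ell\equiv2 \text{ and } \ell\equiv1 \bmod p, \text{ and } E(\F_\ell)[p]\text{ is cyclic},\\
2&\text{otherwise},
\end{cases}
\]
and we put $w_p(S)=\sum_{\ell\mid S}w_p(\ell)$. Let $p^{e(S)}$ be the exponent of the $p$-part of $G_S$. Let $h(S)$ be the number of primes $\ell\mid S$ of weight $1$ with $\ell\not\equiv1\bmod p^2$. For a square-free product $S$ of good primes, the augmentation of $\theta_S$ is zero exactly when $L(E,1)=0$ or $b_2(S)>0$. In the remaining case the order of vanishing is $0$.

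By \textit{almost all} $S$ we mean all but $o(x)$ of those $S\le x$, as $x\to\infty$.

\begin{thm}\label{main}
Let $p$ be admissible. Let $S$ range over the square-free products of good primes for which $\theta_S$ has augmentation zero.
\begin{enumerate}
\item For every $S$, we have
\[
\ord_p(\theta_S)\ge w_p(S)-\max\{0,\ 2e(S)-2-h(S)\}.
\]
For almost all $S$, the right-hand side equals $w_p(S)$.
\item Suppose that $p$ is ordinary, or more generally that Kato's main conjecture holds for $E$ over the cyclotomic $\Zp$-extension of $\Q$. Then, for almost all $S$,
\[
\ord_p(\theta_S)=\begin{cases}
w_p(S)&\text{if } (-1)^{w_p(S)}=\varepsilon_E,\\
w_p(S)+1&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thm}

Put
\[
\alpha=\frac{p^2-p-1}{(p-1)^2(p+1)},\qquad \beta=\frac1{p(p-1)}.
\]

\begin{cor}\label{gauss}
Suppose that $L(E,1)=0$ and that $p$ is admissible and ordinary. As $S$ ranges over the square-free products of good primes,
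\[
\frac{\ord_p(\theta_S)-(2\alpha-\beta)\log\log S}{\sqrt{(4\alpha-3\beta)\log\log S}}
\]
has the standard normal limiting distribution.
\end{cor}

Thus the $p$-part of Conjecture \ref{conj} is almost never sharp in positive rank. The rank reappears when many primes $p$ are considered together.

\begin{thm}\label{integral}
Let $R\subsetneq\Q$ be a subring containing the coefficients of all the $\theta_S$.
\begin{enumerate}
\item For almost all square-free $S$, we have
\[
\ord_R(\theta_S)\ge r_E+\spl(S)+2b_2(S).
\]
\end{enumerate}
Suppose further that the primes $p\notin R^\times$ with $\Sha(E/\Q)[p]=0$ have positive lower density.
\begin{enumerate}
\setcounter{enumi}{1}
\item Under the generalized Riemann hypothesis for Dedekind zeta functions $($GRH\/$)$, equality holds in $(1)$ for almost all square-free $S$.
\item Without GRH, we have $\ord_R(\theta_q)\le r_E$ for a set of primes $q$ of density one, with equality if every $p\notin R^\times$ is admissible.
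\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item We compare with earlier lower bounds. Bergunde and Gehrmann \cite{BG} obtained the bound $\spl(S)$, and Ota \cite[Theorem 7.1]{Ota} obtained $\spl(S)+b_2(S)$. Bullach and Honnor \cite{BH} removed the cyclicity assumption from Ota's main theorem and combined the Selmer corank with the trivial zeros, some of them counted twice. Each of these bounds stays below a constant outside a set of levels of arbitrarily small density.
\item Upper bounds at special levels, whose prime factors all have weight $1$, follow from the non-vanishing of Kurihara numbers; see \cite{Kur}, \cite{Sak} and \cite{Kim}. Those levels have density zero.
\item For ordinary $p$, Theorem \ref{main} is unconditional in every rank. So is Theorem \ref{integral} (1). The hypothesis on $\Sha$ holds if $R=\Z[1/M]$ and $\Sha(E/\Q)$ is finite, in particular in analytic rank at most one. Some such hypothesis is needed, since at an admissible prime $\ord_p(\theta_S)$ is at least the Selmer corank for $S$ prime to $N$. We have not been able to remove GRH from Theorem \ref{integral} (2).
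\item The inequality in Theorem \ref{integral} (1) can fail at an individual level (Remark \ref{example}).
\end{enumerate}
\end{rem}

\subsection{The plan of proof}
A theorem of Bullach-Burns \cite{BB} and Sakamoto-Kurihara \cite{SK} on Kato's Euler system lets us express $\theta_S$ through determinants of presentations of Selmer groups. The sizes of these presentations give the lower bound.

For the upper bound we look for one character $\chi$ of order $p$ at which $\chi(\theta_S)$ has small valuation. It must satisfy $\chi(\ell)\ne1$ at many primes $\ell\mid S$, and a Selmer group with local conditions twisted by $\chi$ must vanish. Such local conditions were studied by Mazur-Rubin \cite{MR} and Klagsbrun-Mazur-Rubin \cite{KMR}, who choose each new prime after the previous ones by Chebotarev's theorem. Here the primes are given, and consecutive prime factors of a typical $S$ are too close for that argument. We therefore compare each prime factor only with much smaller ones. This leaves about $(\log\log\log S)^2$ symbols uncontrolled at each step, and the small prime factors which split in $\Q(E[p])$ impose enough extra conditions to absorb the loss. Examining the prime factors in increasing order is a classical device; see \cite{HT}.

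For Theorem \ref{integral} (2), we let $p$ grow with $S$ and use a character of prime conductor.

\medskip
\textbf{Notation.}
Given $p$, we write $\Q(S)$ for the largest subfield of $\Q(\mu_S)$ of $p$-power degree, and $\Gamma_S$ for its Galois group. For square-free $S$ we have $\Gamma_S=\prod_{\ell\mid S}\Gamma_\ell$. The augmentation ideal and the maximal ideal of $\Zp[\Gamma_S]$ are $I$ and $\m$, and $\iota$ is the involution $\gamma\mapsto\gamma^{-1}$. We normalize the valuation $\val$ on $\Zp[\mu_p]$ by $\val(\zeta_p-1)=1$. We put $\epsilon(\ell)=1$ for $\ell\nmid N$ and $\epsilon(\ell)=0$ for $\ell\mid N$. Frobenius elements $\Fr_\ell$ are arithmetic, and $\log_2=\log\log$.

\section{Mazur-Tate elements}\label{sec:mt}
In this section we collect the facts which need no Euler system. The prime $p$ is arbitrary, provided that the $\theta_S$ are $p$-integral. This holds for admissible $p$; cf.\ \cite[Remark 1.3]{Ota}.

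We normalize $\theta_S$ and the period $\Omega^+$ as in \cite[\S2]{Ota}. For $\ell\nmid S$, the projection $\Q[G_{S\ell}]\to\Q[G_S]$ sends
\begin{equation}\label{norm}
\theta_{S\ell}\longmapsto\bigl(a_\ell-\Fr_\ell-\epsilon(\ell)\Fr_\ell^{-1}\bigr)\theta_S .
\end{equation}
If $\chi$ is even of conductor $S$ and $\tau_S(\chi)=\sum_{\gamma\in G_S}\chi(\gamma)\zeta_S^\gamma$, then
\begin{equation}\label{interp}
\chi(\theta_S)=\tau_S(\chi)L(E,\chi^{-1},1)/\Omega^+ .
\end{equation}
If $(S,N)=1$, then $\theta_S=\varepsilon_E\gamma\,\iota(\theta_S)$ for some $\gamma\in G_S$. For these three facts see \cite[Propositions 2.3 and 5.16]{Ota}.

By \cite[Lemmas 5.2 and 5.4]{Ota}, we have $\ord_R(\theta_S)=\min_{p\notin R^\times}\ord_p(\theta_S)$, and $\ord_p(\theta_S)$ can be computed from the image of $\theta_S$ in $\Zp[\Gamma_S]$. We denote this image by $\theta_S$ as well.

\begin{lem}\label{basic}
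\begin{enumerate}
\item If $\chi$ is a character of $\Gamma_S$ of order $p$, then $\ord_p(\theta_S)\le\val\chi(\theta_S)$.
\item If $p$ is odd, $(S,N)=1$ and $k=\ord_p(\theta_S)$ is finite, then $(-1)^k=\varepsilon_E$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $\chi(I)=(\zeta_p-1)$. For (2), use the functional equation and the fact that $\iota=(-1)^k$ on $I^k/I^{k+1}$.
\end{proof}

For $a\in\{1,2\}$ with $a\le p-1$, we define a multiplicative filtration of $\Zp[\Gamma_S]$ by
\[
J_a^k=\sum_{j\ge0}p^jI^{k-aj},
\]
where $I^i$ is the unit ideal for $i\le0$. Thus $J_1^k=\m^k\subseteq J_2^k$.

\begin{lem}\label{filtration}
If $e=e(S)$, then $I\cap J_a^k\subseteq I^{k-a(e-1)}$.
\end{lem}
\begin{proof}
The left side is spanned over $\Zp$ by products $p^jX_1\cdots X_d$ with $d\ge1$ and $aj+d\ge k$, where each $X_i$ has the form $\gamma-1$. If $j\ge e$, we substitute
\[
p^eX_1=-\sum_{i\ge2}\binom{p^e}{i}X_1^i .
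\]
If $p^b$ exactly divides $i$, the $i$-th term lowers $j$ by $b$ and raises $d$ by $i-1\ge\max\{1,ab\}$. So $d$ increases and $aj+d\ge k$ is preserved. After finitely many steps each product has $d\ge k$ or $j\le e-1$.
\end{proof}

The next lemma uses the induction of \cite[Proposition 5.10]{Ota}, with $\m$ in place of $I$.

\begin{lem}\label{elementary}
Let $S$ be square-free, and let $b$ be the number of good primes $\ell\mid S$ with $a_\ell\equiv2\bmod p$. Then $\theta_S\in\m^b$. If also $\theta_S\in I$, then $\ord_p(\theta_S)\ge b-e(S)$.
\end{lem}
\begin{proof}
Let $\pi_\ell$ be the endomorphism of $\Zp[\Gamma_S]$ which kills the factor $\Gamma_\ell$. Taking the product over the $b$ primes, we have $\prod(1-\pi_\ell)\theta_S\in I^b$. Expand the product. By (\ref{norm}) and induction on $b$, a term containing $i\ge1$ of the $\pi_\ell$ lies in $\m^i\m^{b-i}$. Hence $\theta_S\in\m^b$. Now apply Lemma \ref{filtration}.
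\end{proof}

\section{Kato's Euler system and Selmer groups}\label{sec:selmer}
In this section we prove the lower bound, and we give a criterion for computing $\val\chi(\theta_n)$. Until the end of Section \ref{sec:proof}, we fix an admissible $p$ and write $w=w_p$.

We single out four sets of good primes.
\begin{center}
\begin{tabular}{clc}
set & condition & weight\\ \hline
$\sA$ & $\ell\not\equiv1$ and $a_\ell\equiv2 \bmod p$ & $2$\\
$\sB$ & $\Fr_\ell$ is unipotent and non-trivial on $E[p]$ & $1$\\
$\sC$ & $\Fr_\ell$ is trivial on $E[p]$ & $2$\\
$\sD$ & $\ell\equiv1$ and $a_\ell\not\equiv2 \bmod p$ & $0$
\end{tabular}
\end{center}
The good primes congruent to $1$ modulo $p$ are those in $\sB\cup\sC\cup\sD$. For them, $w(\ell)=\dim E(\Q_\ell)[p]$. The letter $n$ always denotes a square-free product of such primes.

\subsection{Preliminaries on Galois cohomology}
Let $\langle\ ,\ \rangle_v$ be the Tate pairing on $H^1(\Q_v,E[p])$. The image $H^1_f(\Q_v)$ of the Kummer map is its own orthogonal complement, and we call its elements \textit{finite}. The reciprocity law says that $\sum_v\langle c,c'\rangle_v=0$ for global classes $c,c'$.

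Let $\ell\in\sB\cup\sC\cup\sD$. Then $H^1(\Q_\ell,E[p])$ has dimension $2w(\ell)$, and $H^1_f(\Q_\ell)$ is the unramified subgroup. For a ramified homomorphism $\chi:G_{\Q_\ell}\to\F_p$, put
\[
H^1_\chi(\Q_\ell)=\chi\cup E(\Q_\ell)[p]\subseteq H^1(\Q_\ell,E[p]).
\]

\begin{lem}\label{local}
The space $H^1_\chi(\Q_\ell)$ is its own orthogonal complement, is complementary to $H^1_f(\Q_\ell)$, and is the kernel of $c\mapsto c\cup\chi\in H^2(\Q_\ell,E[p])$. For $\ell\in\sB$ it does not depend on $\chi$.
\end{lem}
\begin{proof}
If $0\ne P\in E(\Q_\ell)[p]$, then $\chi\cup P$ is non-zero on inertia. Moreover $\chi\cup\chi=0$. This gives the first two assertions. By local duality, $c\cup\chi=0$ if and only if $c$ is orthogonal to all the $\chi\cup P$, which gives the third. If $\ell\in\sB$, then $P\in(\Fr_\ell-1)E[p]$, so $\chi'\cup P=0$ for unramified $\chi'$. This gives the last.
\end{proof}

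For $\ell\in\sB$ we denote this line by $H^1_{\mathrm{tr}}(\Q_\ell)$ and call its elements \textit{transverse}, as in \cite{MR}.

For $K\subseteq\Q(n)$, let $\Sel^n(K,-)$ be the Selmer group with no condition at the primes dividing $n$. Put $\Sel^n=\Sel^n(\Q,E[p])$ and $\Sel=\Sel^1$. By Poitou-Tate duality, the image of $\Sel^n$ in $\bigoplus_{\ell\mid n}H^1(\Q_\ell,E[p])$ is its own orthogonal complement. Hence
\begin{equation}\label{dim}
w(n)\le\dim\Sel^n\le w(n)+\dim\Sel .
\end{equation}
Since $p$ divides no Tamagawa number, $H^1(k'/k,E(k'))=0$ for unramified $p$-extensions $k'\supseteq k$ of any $\Q_v$ (cf.\ \cite[I, Proposition 3.8]{Mil}). So a class which becomes finite over such an extension is already finite. As $E(\Q(n))[p]=0$, it follows that
\begin{equation}\label{control}
\Sel^n(K,E[p])=\Sel^n(\Q(n),E[p^\infty])[p]^{\Gal(\Q(n)/K)} .
\end{equation}

\subsection{Mazur-Tate elements and determinants}
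Put $K=\Q(n)$, $\Lambda=\Zp[\Gamma_n]$ and $T=T_p(E)$, and let $\Sigma$ be the set of primes dividing $pNn$. Since $E(K)[p]=0$, the complex $R\Gamma(G_{K,\Sigma},T)$ is represented by a map $\Phi:\Lambda^{k+1}\to\Lambda^k$ in degrees $1$ and $2$. Let $\mathrm{adj}(\Phi)\in\ker\Phi$ be its vector of signed maximal minors.

Write $L_m$ for an $L$-function without its Euler factors at the primes dividing $m$. Kato's class $\mathfrak z_n\in H^1(G_{K,\Sigma},T)$ satisfies
\begin{equation}\label{kato}
\sum_{\gamma\in\Gamma_n}\chi(\gamma)\exp^*(\gamma\mathfrak z_n)=L_{pNn}(E,\chi,1)/\Omega^+
\end{equation}
for all characters $\chi$ of $\Gamma_n$, where $\exp^*$ is taken with respect to the N\'eron differential \cite{Kat}. We denote by (MC) Kato's main conjecture \cite[Conjecture 12.10]{Kat} for $E$ over the cyclotomic $\Zp$-extension. For admissible ordinary $p$ it holds by \cite[Theorem 1.1.2]{BCS} and \cite[\S17.13]{Kat}.

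\begin{thm}[Bullach-Burns, Sakamoto-Kurihara]\label{input}
We have $\mathfrak z_n=\lambda\,\mathrm{adj}(\Phi)$ for some $\lambda\in\Lambda$. Under $(\mathrm{MC})$ one can take $\lambda\in\Lambda^\times$.
\end{thm}

This is \cite[Theorems 1.1 and 1.3]{SK}, projected from the cyclotomic $\Zp$-extension of $K$ to $K$. For the first assertion see also \cite{BB}.

Define $\xi_n\in\overline{\Q}_p[\Gamma_n]$ by $\chi(\xi_n)=\tau_n(\chi)L_n(E,\chi^{-1},1)/\Omega^+$ for all $\chi$. Let $N_\ell\in\Zp[\Gamma_\ell]$ be the image of $\sum_{\gamma\in G_\ell}\gamma$. Then
\begin{equation}\label{expand}
\theta_n=\sum_{d\mid n}\xi_d\prod_{\ell\mid n/d}\ell^{-1}(a_\ell-\Fr_\ell^{-1})N_\ell ,
\end{equation}
where $\Fr_\ell\in\Gamma_d$. Indeed, evaluate both sides at a character $\chi$ of conductor $f$. Only the terms with $f\mid d$ survive. By (\ref{norm}) and (\ref{interp}), the claim is then the product over $\ell\mid n/f$ of the identities
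\[
a_\ell-X-X^{-1}=-X\Bigl(1-\frac{a_\ell}{\ell X}+\frac1{\ell X^2}\Bigr)+\frac{\ell-1}{\ell}(a_\ell-X^{-1}),\qquad X=\chi(\ell).
\]

Let $X_n$ be the Pontryagin dual of $\Sel^n(K,E[p^\infty])$, with the contragredient action. The following passage to Selmer groups is in the spirit of \cite{BH}.

\begin{prop}\label{det}
The $\Lambda$-module $X_n$ is the cokernel of a square matrix $M$ such that $\iota(\xi_n)\in\Lambda\det M$. Under $(\mathrm{MC})$, $\iota(\xi_n)\in\Lambda^\times\det M$.
\end{prop}
\begin{proof}
Let $U$ be the $p$-adic completion of $\bigoplus_{v\mid pN}E(K\otimes\Q_v)$. Since $\zeta_n$ generates a normal integral basis, the formal group at $p$ is $\Lambda$-free on the point $P$ with $\log P=p\cdot\mathrm{tr}_{\Q(\mu_n)/K}(\zeta_n)$.

The quotient $U/\Lambda P$ is the sum over $v\mid pN$ of the $p$-parts of the groups of non-singular points modulo $v$. Let $\widetilde T_v$ be the $p$-adic Tate module of the non-singular part of the reduction, with Frobenius endomorphism $\varphi$. The summand at $v$ is the cokernel of $\Fr_v-\varphi$ on $\widetilde T_v\otimes\Lambda$. Up to a unit, this map has determinant
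\[
Q_v=v-a_v\Fr_v+\epsilon(v)\Fr_v^2,
\]
which is not a zero divisor. Therefore $U$ has a minimal resolution $0\to\Lambda^j\xrightarrow{\mu}\Lambda^{j+1}\to U\to0$. For a lift $\widetilde P$ of $P$, the element $\det(\mu\mid\widetilde P)$ is a unit multiple of $\prod_vQ_v$.

Let $\partial:\Lambda^k\to\Lambda^{k+1}$ be the $\Zp$-dual of $\Phi$. Its cokernel is dual to $H^1(G_{K,\Sigma},E[p^\infty])$. The Kummer map, local duality and the dual of localization give a map of complexes $(\phi^0,\phi^1)$ from $\mu$ to $\partial$. On cokernels it is given by the local Tate pairing, so
\[
X_n=\Lambda^{k+1}/(\mathrm{im}\,\partial+\mathrm{im}\,\phi^1).
\]
On the kernels modulo $p$ it is the Poitou-Tate map $U[p]\to H^2(G_{K,\Sigma},E[p])^\vee$, which is injective because $E(K)[p]=0$. By minimality, $\mu$ kills the socle of $(\Lambda/p)^j$. So $\phi^0$ is injective on this socle, and hence is a split injection.

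Extend $\phi^0$ to a basis $(\phi^0\mid B)$ of $\Lambda^k$ and put $M=(\partial B\mid\phi^1)$. Since $\partial\phi^0=\phi^1\mu$, the square matrix $M$ presents $X_n$. By Theorem \ref{input}, we have, up to units,
\[
\sum_\gamma(P,\gamma\mathfrak z_n)\gamma=\iota(\lambda)\det(\partial\mid\phi^1\widetilde P)=\iota(\lambda)\det M\cdot\det(\mu\mid\widetilde P).
\]
On the other hand $(P,\mathfrak z)=\mathrm{tr}(\log P\cdot\exp^*\mathfrak z)$. Evaluating at characters and using (\ref{kato}), we see that the left side is a unit multiple of $\iota(\xi_n)\prod_vQ_v$. We conclude by cancelling $\prod_vQ_v$.
\end{proof}

\subsection{The lower bound}

\begin{cor}\label{weighted}
If $S$ is a square-free product of good primes, then $\theta_S\in I^{r_E}\cap J_2^{w(S)}$.
\end{cor}
\begin{proof}
The matrix $M$ has corank at least $r_E$ modulo $I$. By (\ref{dim}) and (\ref{control}), it has corank at least $w(n)$ modulo $\m$. Hence $\xi_n\in I^{r_E}\cap\m^{w(n)}$. Since $N_\ell\in(p)+I^{p-1}\subseteq J_2^2$, formula (\ref{expand}) proves the assertion for $S=n$.

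A prime $\ell\not\equiv1\bmod p$ does not change $\Gamma_S$, and it multiplies $\theta_S$ by $(a_\ell-2)-\Fr_\ell^{-1}(\Fr_\ell-1)^2$. This factor lies in $J_2^{w(\ell)}$.
\end{proof}

\begin{prop}\label{lower}
The inequality of Theorem \ref{main} $(1)$ holds for every $S$.
\end{prop}
\begin{proof}
Let $S_1$ be the product of the $h=h(S)$ primes $\ell\mid S$ in $\sB$ with $\ell\not\equiv1\bmod p^2$. Write $k=w(S)$. Let $\pi$ be the endomorphism of $\Zp[\Gamma_S]$ which kills $\Gamma_{S_1}$, and let $I_1$ be its kernel.

By (\ref{norm}) and Corollary \ref{weighted}, we have $\pi\theta_S\in J_2^{2h}J_2^{k-h}$. Since $\pi\theta_S\in I$, Lemma \ref{filtration} gives $\pi\theta_S\in I^{k+h-2e(S)+2}$.

Next, $(1-\pi)I^i\subseteq I_1I^{i-1}$ for all $i$. As $\Gamma_{S_1}$ is killed by $p$, we also have $pI_1\subseteq I_1I^{p-1}\subseteq I_1I^2$. Therefore
\[
(1-\pi)\theta_S\in\sum_jp^jI_1I^{k-2j-1}\subseteq I^k .\qedhere
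\]
\end{proof}

\subsection{Values at characters of order $p$}
We regard a character of order $p$ also as a homomorphism $G_\Q\to\F_p$. We write $K_\chi$ for the field it cuts out, and $\partial$ now denotes the coboundary.

\begin{lem}\label{firstorder}
Assume $(\mathrm{MC})$. Let $\chi$ have order $p$ and conductor $n$, and suppose that $\val\chi(\theta_n)\ne\dim\Sel^n$. Then there are $1$-cochains $c,b:G_{\Q,\Sigma}\to E[p]$ such that $c$ is a cocycle representing a non-zero class of $\Sel^n$,
\[
\partial b=c\cup\chi,
\]
and the restriction of $b$ to $K_\chi$ represents a class of $\Sel^n(K_\chi,E[p])$.
\end{lem}
\begin{proof}
We have $\chi(\theta_n)=\chi(\xi_n)$. By Proposition \ref{det}, its valuation is the length of $Y=X_n\otimes_{\chi^{-1}}\Zp[\mu_p]$. By (\ref{control}), $Y/(\zeta_p-1)$ is dual to $\Sel^n$. So the assumption gives $Y/(\zeta_p-1)^2\ne Y/(\zeta_p-1)$. Let $\sigma$ generate $\Gal(K_\chi/\Q)$. By (\ref{control}) again, some $y\in\Sel^n(K_\chi,E[p])$ satisfies $(\sigma-1)^2y=0\ne(\sigma-1)y$.

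By Shapiro's lemma and $E(\Q)[p]=0$, the class $y$ comes from $H^1(G_{\Q,\Sigma},W)$, where $W$ is the kernel of $(\sigma-1)^2$ on the induced module. Now $W$ is the extension of $E[p]$ by $E[p]$ given by $\chi$. In suitable coordinates, a cocycle with values in $W$ is a pair $(b_0,c)$ with $\partial c=0$ and $\partial b_0=-\chi\cup c$. Over $K_\chi$, the cochain $b_0$ represents $y$, and $c$ represents a non-zero multiple of $(\sigma-1)y$. Take $b(g)=b_0(g)-\chi(g)c(g)$.
\end{proof}

\begin{cor}\label{value}
Assume $(\mathrm{MC})$. Let $\chi$ have order $p$ and conductor $n$. If no non-zero class of $\Sel^n$ lies in $H^1_\chi(\Q_\ell)$ at all $\ell\mid n$, then $\val\chi(\theta_n)=w(n)$.
\end{cor}
\begin{proof}
Lemmas \ref{local} and \ref{firstorder} give $\val\chi(\theta_n)=\dim\Sel^n$. By assumption $\Sel^n$ injects into $\bigoplus_{\ell\mid n}H^1(\Q_\ell,E[p])/H^1_\chi(\Q_\ell)$, which has dimension $w(n)$. Now use (\ref{dim}).
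\end{proof}

\begin{rem}\label{example}
Let $E$ be the curve $y^2+y=x^3-x$ of conductor $37$, which has rank one and trivial $\Sha$. The prime $p=11$ is admissible and ordinary. We have $a_{23}=2$, and the generator $(0,0)$ is non-zero in $E(\F_{23})/11$. By reciprocity $\Sel^{23}=\Sel$, so Corollary \ref{value} applies. Hence $\ord_{11}(\theta_{23})=1$, although $r_E+2b_2(23)=3$.
\end{rem}

\section{The prime factors of a typical level}\label{sec:typical}
In this section we prove two independence statements, Propositions \ref{residues} and \ref{planes}. Here $S\le x$ is square-free, $x\to\infty$, and implied constants may depend on $E$ and $p$. We write $\sA_S,\dots,\sD_S$ for the sets of prime factors of $S$ in $\sA,\dots,\sD$, and $S_{<y}$ for the product of the prime factors of $S$ less than $y$. We put $\LL=\log_2x$ and define $z_0<z_1<z_2<z_3=x$ by
\[
\log_2z_0=\LL^{1/8},\qquad\log_2z_1=\LL^{1/4},\qquad\log_2z_2=\LL^{1/2}.
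\]

The group $\mathrm{GL}_2(\F_p)$ has $p^3-p^2-p$ elements of trace $2$. It has equally many elements of determinant $1$ and trace different from $2$, and it has $p^2-1$ non-trivial unipotent elements. So the densities of our four sets satisfy
\begin{equation}\label{densities}
\delta_{\sD}=\delta_{\sA}+\delta_{\sB}+\delta_{\sC}=\alpha,\qquad\delta_{\sB}=\beta,\qquad\delta_{\sC}>0 .
\end{equation}

\subsection{Preliminaries on the distribution of primes}

\begin{lem}\label{cheb}
Fix a number field $k$ and a constant $C$. Suppose that $\log m\le\log t/(\log_2t)^2$. The following hold uniformly as $t\to\infty$.
\begin{enumerate}
\item Let $k'/k$ be abelian of exponent $p$, unramified outside $pNm$, and of degree at most $(\log t)^C$. Then each element of $\Gal(k'/k)$ is the Frobenius of $(1+o(1))\,t/([k':k]\log t)$ primes of degree one and norm at most $t$.
\item Let $H\subseteq H^1(\Q,E[p])$ be a space of classes unramified outside $pNm$, with $|H|\le(\log t)^C$. For $\ell\in\sB$ not dividing $m$, localization $H\to H^1_f(\Q_\ell)\cong\F_p$ defines $\phi_\ell\in H^*$ up to $\F_p^\times$. If $\Xi\subseteq H^*$ is stable under $\F_p^\times$, then
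\[
\#\{\ell\in\sB:\ \ell\le t,\ \ell\nmid m,\ \phi_\ell\in\Xi\}\asymp\frac{|\Xi|}{|H|}\cdot\frac t{\log t}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) A non-trivial character $\psi$ of $\Gal(k'/k)$ has conductor of norm $Q\ll m^{[k:\Q]}$. It is not real, so its $L$-function has no exceptional zero. By \cite[Theorems 5.13 and 5.35]{IK}, the sum of $\psi$ over the primes of norm at most $t$ is
\[
\ll t(\log tQ)^4\exp\Bigl(\frac{-c_0\log t}{\sqrt{\log t}+\log Q}\Bigr)
\]
for some $c_0>0$. This is $\ll_A t(\log t)^{-A}$ for every $A$. Orthogonality of characters gives (1).

(2) Let $F=\Q(E[p])$, let $u\in\Gal(F/\Q)$ be a non-trivial unipotent element, and take for $k$ its fixed field. Each $\eta\in H$ induces a homomorphism $\bar\eta:G_k\to E[p]/(u-1)\cong\F_p$. If $\bar\eta$ vanishes on $G_F$, then $\eta(G_F)$ is a proper $G_\Q$-submodule of $E[p]$, hence zero. Then $\eta=0$, since $H^1(F/\Q,E[p])=0$. So $F$ and the $\bar\eta$ define an extension $k'/k$ with group $\langle u\rangle\times H^*$.

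The primes of $\sB$ are those below a prime of $k$ of degree one whose Frobenius in $F/k$ is $u$. The $H^*$-component of this Frobenius is $\phi_\ell$. Now apply (1).
\end{proof}

\begin{lem}\label{regular}
Fix $\varrho>0$ and a set $\mathscr X$ of primes with natural density $\delta$. Almost all $S$ have the following properties.
\begin{enumerate}
\item For all $t\in[z_0,x]$, the number of prime factors $\ell\le t$ of $S$ in $\mathscr X$ differs from $\delta\log_2t$ by at most $\varrho\log_2t$.
\item For all $t\le x$, at most $(\log\LL)^2$ prime factors of $S$ lie in $(t^{1/\LL^4},t]$.
\item $e(S)\le(\log\LL)^2$. This holds for any fixed prime $p$, admissible or not.
\end{enumerate}
\end{lem}
\begin{proof}
By the Tur\'an-Kubilius inequality \cite[III.3]{Ten}, the estimate (1) with $\varrho/2$ fails at a given $t$ for $O(x/\log_2t)$ integers. Sum over the points $\log_2t=i^2$ in the relevant range and the point $t=x$, and use monotonicity in between.

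The intervals in (2) are contained in $O(\LL)$ intervals, on each of which $\sum1/\ell=O(\log\LL)$. At most $x\,O(\log\LL)^j/j!$ integers have $j$ prime factors in one of these. This gives (2).

Finally, (3) follows from the Brun-Titchmarsh bound $\sum_{\ell\le x,\ \ell\equiv1\ (p^j)}1/\ell\ll\LL/p^j$.
\end{proof}

We fix $\varrho=\min\{\delta_{\sB},\delta_{\sC}\}/4$. We call $S$ \textit{regular} if it has these properties for $\sA\cup\sC$, $\sC$, $\sD$ and the set of all primes.

We shall use the standard sieve bound \cite[Chapter 0]{HT}: for a set $\mathscr Q$ of primes not exceeding $X$,
\begin{equation}\label{sieve}
\#\{k\le X: k\text{ has no prime factor in }\mathscr Q\}\ll X\prod_{q\in\mathscr Q}(1-1/q).
\end{equation}
The next lemma deals with the small prime factors of $S$, and the one after it with the large ones.

\begin{lem}\label{small}
Let $j\in\{1,2\}$, and let $m$ be the product of the prime factors of $S$ up to $z_j$. For almost all $S$ the following hold.
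\begin{enumerate}
\item Let $n$ be the product of the primes in $\sB_m$. Every non-zero class of $\Sel^n$ is locally non-zero at some $\ell\in\sB_S\cap(z_j,z_{j+1}]$.
\item Every non-trivial element of the subgroup of $\Q^\times/\Q^{\times p}$ generated by the primes dividing $m$ is a non-$p$-th power modulo some $q\in\sD_S\cap(z_j,z_{j+1}]$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an $m$ which comes from a regular $S$. By (\ref{dim}), there are $\exp(O(\log_2z_j))$ classes and elements to consider. For each of them, let $\mathscr Q$ be the set of primes in $(z_j,\sqrt{z_{j+1}}]$ which would serve if they divided $S$.

Since $\log m\le2\LL\log z_j$, Lemma \ref{cheb} applies as soon as $\log t\ge(\log z_j)^2$. It shows that from there on a positive proportion of the primes serve. In case (1) we use a line $H$. In case (2) we use $k=\Q(\mu_p)$: the primes $q\equiv1\bmod p$ modulo which the element is not a $p$-th power have proportion $1/p$, and $\delta_{\sB}+\delta_{\sC}<1/p$. Hence
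\[
\sum_{q\in\mathscr Q}1/q\ge c_1\log_2z_{j+1}=c_1(\log_2z_j)^2
\]
for some $c_1>0$. Note that $m\le\sqrt x$. By (\ref{sieve}), the number of $S$ with this $m$ and with no prime factor in $\mathscr Q$ is
\[
\ll\frac{x}{m\log z_j}\exp\bigl(-c_1(\log_2z_j)^2\bigr).
\]
Sum over the sets $\mathscr Q$, and then over $m$, using $\sum1/m\ll\log z_j$.
\end{proof}

Consider a property of pairs $(S,\ell)$, where $S$ is regular and $\ell>z_1$ is a prime factor of $S$. We call it \textit{rare} if, uniformly in $m$ and $t\le x$, only $O(t/(\LL^2\log t))$ primes $\ell\in(t/2,t]$ occur in a pair which has the property and satisfies $S_{<\ell}=m$.

\begin{lem}\label{large}
For almost all $S$, no pair $(S,\ell)$ has a given rare property.
\end{lem}
\begin{proof}
Write $S=m\ell k$ with $m=S_{<\ell}$ and $\ell\in(t/2,t]$. Given $m$ and $\ell$, there are $O(x/(mt\log t))$ choices of $k>1$, by (\ref{sieve}). Sum over $\ell$, and then over $m$, using $\sum1/m\ll\log t$. This gives $O(x/(\LL^2\log t))$ integers. If $k=1$, then $m\le2x/t$, and we get the same bound. The sum over $t=x/2^i>z_1$ is $O(x/\LL)$.
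\end{proof}

In checking that a property is rare, we fix $m$ and $t$, and we call a prime factor of $m$ \textit{distant} if it is at most $t^{1/\LL^4}$. By regularity, $m$ has $O(\log_2t)$ prime factors, and all but $(\log\LL)^2$ of them are distant. Those up to $z_0$ are distant. The product $m'$ of the distant ones satisfies $\log m'\le2\log t/\LL^3$, so Lemma \ref{cheb} applies to $m'$ and $t$.

\subsection{Power residue symbols}

\begin{prop}\label{residues}
For almost all $S$ and every $\ell_0\in\sB_S$, the primes in $\sA_S\cup\sC_S\cup\{\ell_0\}$ have linearly independent images in $\bigoplus_{q\in\sD_S}\F_q^\times/\F_q^{\times p}$.
\end{prop}
\begin{proof}
Let $\ell$ be the largest prime occurring in a non-trivial relation. By Lemma \ref{small} (2), we may assume that $\ell>z_1$. We show that this property of $(S,\ell)$ is rare.

Fix $m$ and $t$, and keep only the coordinates at the distant $q\in\sD_m$. Their number is at least $(\delta_{\sD}-\varrho)\log_2t-(\log\LL)^2$. The image of $\ell$ lies in the span of $\sA_m\cup\sC_m$ and at most one prime of $\sB_m$. There are $O(\LL)$ such subspaces, each of dimension at most $(\delta_{\sA}+\delta_{\sC}+\varrho)\log_2t+1$. By (\ref{densities}), each has codimension $\gg\log_2t\ge\LL^{1/4}$. Lemma \ref{cheb} (1) with $k=\Q$ now shows that the property is rare, and Lemma \ref{large} applies.
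\end{proof}

\subsection{The transverse Selmer group}
Let $V(S)\subseteq H^1(\Q,E[p])$ be the group of classes which are transverse at the primes of $\sB_S$ and finite at all other places.

\begin{prop}\label{planes}
For almost all $S$ the following hold.
\begin{enumerate}
\item Every non-zero class of $V(S)$ is locally non-zero at some prime of $\sB_S$.
\item For every two-dimensional subspace $W\subseteq V(S)$, there is a prime $q\in\sC_S$ such that $W\to H^1_f(\Q_q)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
We say that a class is \textit{born at} $\ell\in\sB_S$ if it lies in $V(\ell S_{<\ell})$ and is non-zero at $\ell$. A class of $V(S_{<y})$ either lies in $\Sel$ or is born at the largest prime at which it is not finite. A local class which is both finite and transverse is zero. So by Lemma \ref{small} (1) we may assume, for $j=1,2$, that
\begin{equation}\label{born}
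\begin{gathered}
\text{if } y>z_{j+1},\text{ then every non-zero class of } V(S_{<y})\\
\text{is born at a prime greater than } z_j .
\end{gathered}
\end{equation}
Taking $y>x$ gives (1).

Let $\sT$ be the set of primes of $\sC_S$ up to $z_0$, and put $\kappa=|\sT|$. For regular $S$ we have $\kappa\asymp\LL^{1/8}$. The space $Y=\bigoplus_{q\in\sT}H^1_f(\Q_q)$ has dimension $2\kappa$. We call the image of a class in $Y$ its \textit{test vector}.

\medskip
\noindent\textbf{Step 1.}
Suppose that to each $m=S_{<\ell}$ we attach a subset $Z_m\subseteq Y$ with $|Z_m|\ll p^{7\kappa/4}$. We claim that the following property is rare: some class born at $\ell$ has its test vector in $Z_m$.

Fix $m$ and $t$. Let $n$ be the product of the primes in $\sT$ and the distant primes in $\sB_m$, and put $H=\Sel^n$. By (\ref{dim}),
\[
|\sB_m|-(\log\LL)^2+2\kappa\le\dim H\ll\log_2t .
\]
Let $c$ be born at $\ell$. For $\eta\in H$, the reciprocity law reads
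\[
-\langle c,\eta\rangle_\ell=\sum_{\ell'\in\sB_m}\langle c,\eta\rangle_{\ell'}+\sum_{q\in\sT}\langle c,\eta\rangle_q .
\]
As a linear form in $\eta$, the left side is a non-zero multiple of $\phi_\ell$, because $c$ is transverse and non-zero at $\ell$. The right side is determined by the test vector of $c$ and by the components of $c$ in the lines $H^1_{\mathrm{tr}}(\Q_{\ell'})$. If the test vector is in $Z_m$, it follows that $\phi_\ell$ lies in a set $\Xi\subseteq H^*$ which depends only on $m$ and $t$, with $|\Xi|\le p^{1+|\sB_m|}|Z_m|$. Thus
\[
|\Xi|/|H|\ll p^{(\log\LL)^2-\kappa/4}\ll\LL^{-2}.
\]
The claim follows from Lemma \ref{cheb} (2).

\medskip
\noindent\textbf{Step 2.}
Call a vector of $Y$ \textit{spread} if it is non-zero at $\kappa/2$ or more primes of $\sT$, and is non-zero at one of the $\lfloor\kappa/8\rfloor$ smallest. The number of vectors which are not spread is at most
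\[
2^\kappa p^\kappa+p^{2\kappa-2\lfloor\kappa/8\rfloor}\ll p^{7\kappa/4}.
\]
By Step 1 and Lemma \ref{large}, we may assume that every class born at a prime greater than $z_1$ has a spread test vector. By (\ref{born}) with $j=1$, the integer $m=S_{<\ell}$ then has the following property for each prime factor $\ell>z_2$ of $S$:
\begin{equation}\label{spread}
\text{every non-zero class of } V(m)\text{ has a spread test vector.}
\end{equation}

\medskip
\noindent\textbf{Step 3.}
Suppose that $m$ satisfies (\ref{spread}). Then localization at the $\lfloor\kappa/8\rfloor$ smallest primes of $\sT$ is injective on $V(m)$, so $|V(m)|\le p^{\kappa/4}$. Let $Z_m$ be the set of $y\in Y$ for which there is a non-zero $c'\in V(m)$ such that $y$ and $c'$ are linearly dependent at every prime of $\sT$. Each $c'$ confines $y$ to a line at $\kappa/2$ or more primes. Hence $|Z_m|\le p^{\kappa/4}p^{3\kappa/2}$. For other $m$, let $Z_m$ be empty. We apply Step 1 and Lemma \ref{large} once more, and discard the exceptional $S$.

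Now let $W\subseteq V(S)$ be a plane. Let $\ell$ be the largest prime at which some $c\in W$ is born. Then $\ell>z_2$, by (\ref{born}) with $j=2$. Since $H^1_{\mathrm{tr}}(\Q_\ell)$ is a line, some non-zero $c'\in W$ vanishes at $\ell$, and then $c'\in V(S_{<\ell})$. The test vector of $c$ is not in $Z_{S_{<\ell}}$. So $c$ and $c'$ are linearly independent at some $q\in\sT$, which proves (2).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The inequality is Proposition \ref{lower}. The primes of $\sB$ not congruent to $1$ modulo $p^2$ have positive density. By Lemma \ref{regular}, we therefore have $h(S)\gg\LL$ and $e(S)\le(\log\LL)^2$ for almost all $S$.

(2) By (1) and Lemma \ref{basic}, it is enough to find, for almost all $S$, a character $\chi$ of order $p$ with $\val\chi(\theta_S)\le w(S)+1$. We may assume that $|\sB_S|\ge2$ and that $S$ satisfies Propositions \ref{residues} and \ref{planes}.

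Choose a maximal subset $\sC'\subseteq\sC_S$ such that $V(S)\to\bigoplus_{q\in\sC'}H^1_f(\Q_q)$ is surjective. By Proposition \ref{planes} (2), the kernel contains no plane. If it is zero, put $\sB'=\emptyset$. If it is a line, use Proposition \ref{planes} (1) to choose $\ell_0\in\sB_S$ at which it is non-zero, and put $\sB'=\{\ell_0\}$. In both cases,
\begin{equation}\label{iso}
V(S)\xrightarrow{\ \sim\ }\bigoplus_{q\in\sC'}H^1_f(\Q_q)\oplus\bigoplus_{\ell\in\sB'}H^1_{\mathrm{tr}}(\Q_\ell).
\end{equation}

Take a character of order $p$ ramified exactly at $(\sB_S\setminus\sB')\cup\sC'$. By Proposition \ref{residues}, we can multiply it by a character of order dividing $p$, ramified only in $\sD_S$, so that the product $\chi$ satisfies
\begin{equation}\label{nontrivial}
\chi(\ell)\ne1\quad\text{for all }\ell\in\sA_S\cup(\sC_S\setminus\sC')\cup\sB' .
\end{equation}
Let $n$ be the conductor of $\chi$. We check the hypothesis of Corollary \ref{value}. Suppose that $c\in\Sel^n$ lies in $H^1_\chi(\Q_\ell)$ at all $\ell\mid n$. The local cohomology vanishes at the primes of $\sD$. So $c$ satisfies the self-dual local conditions defining $V(S)$ at all places outside $\sB'\cup\sC'$.

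Pair $c$ with the elements of $V(S)$. By reciprocity and the surjectivity of (\ref{iso}), the class $c$ is finite at $\sC'$ and transverse at $\sB'$. Thus $c\in V(S)$. At these primes $c$ also lies in a complementary subspace, namely $H^1_\chi$ at $\sC'$ and $H^1_f$ at $\sB'$. So $c$ vanishes there, and $c=0$ by the injectivity of (\ref{iso}).

It follows that $\val\chi(\theta_n)=w(n)$. By (\ref{norm}),
\[
\chi(\theta_S)=\chi(\theta_n)\prod_{\ell\mid S/n}\bigl((a_\ell-2)-\chi(\ell)^{-1}(\chi(\ell)-1)^2\bigr).
\]
The factors with $w(\ell)=0$ are units. The others belong to the primes in (\ref{nontrivial}), and each has valuation exactly $2$ because $\val(p)=p-1>2$. Hence $\val\chi(\theta_S)=w(S)+|\sB'|\le w(S)+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
By (\ref{densities}) and Chebotarev's theorem with error term,
\[
\sum_{\ell\le x}\frac{w(\ell)}{\ell}=(2\alpha-\beta)\LL+O(1),\qquad\sum_{\ell\le x}\frac{w(\ell)^2}{\ell}=(4\alpha-3\beta)\LL+O(1).
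\]
Apply the Erd\H os-Kac theorem to the additive function $w$ on the square-free integers prime to $N$, and use Theorem \ref{main} (2).
\end{proof}

\section{Integral coefficients}
In this section we let $p$ vary and prove Theorem \ref{integral}.

\subsection{Characters of prime conductor}
The form $B_g$ below is a height pairing modulo $p$, described by a Bockstein map as in \cite[\S11]{Nek}. A similar calculation with cochains and commutators appears in \cite[\S4]{Xu}, where it is credited to work of OpenAI and of Fan and Wan.

\begin{prop}\label{prime}
Let $p$ be admissible and ordinary, and put $s=\dim\Sel$. There is a Galois extension $F_p/\Q$, unramified outside $pN$ and of degree $p^{O(1)}$, together with a union $\mathcal C_p$ of conjugacy classes of proportion $O(p^{-2})$ in its Galois group, with the following property. If $q\equiv1\bmod p$ is a good prime whose Frobenius is not in $\mathcal C_p$, and $\chi$ has order $p$ and conductor $q$, then $\val\chi(\theta_q)=s$. The implied constants depend only on $s$ and $N$.
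\end{prop}
\begin{proof}
Choose cocycles $c_1,\dots,c_s$ on $G_{\Q,pN}$ representing a basis of $\Sel$. We let $c,d$ denote elements of their span. Cup products are formed with the Weil pairing $[\ ,\ ]$. The class of $d\cup c$ in $H^2(G_{\Q,pN},\mu_p)$ is locally trivial. It is therefore zero, since $\Z[1/pN]$ has trivial class group. So we can write $d\cup c=\partial f_{d,c}$ with $f_{d,c}$ bilinear in $(d,c)$.

Consider the tuple formed by the action on $E[p]$, the $c_i$ and the $f_{c_i,c_j}$. Its value at a product is determined by its values at the factors. So it factors through a quotient of $G_{\Q,pN}$ of order at most $p^{4+2s+s^2}$. Let $F_p$ be obtained from the corresponding field by adjoining $v^{1/p}$ for all primes $v\mid pN$. We fix a generator $\zeta$ of $\mu_p$ and identify $\mu_p$ with $\F_p$.

The elements of determinant $1$ and trace $2$ on $E[p]$ have proportion $O(p^{-2})$, and we put them in $\mathcal C_p$. So let $q\in\sD$, in which case $\Sel^q=\Sel$. Let $g\in\Gal(F_p/\Q)$ be the Frobenius at a place above $q$. The characters $\chi$ in question are Galois conjugate, so we may normalize $\chi:G_\Q\to\F_p$ by $\zeta^{\chi(\Fr_v)}\equiv v^{(q-1)/p}$ at this place, for primes $v\ne q$. For $v\mid pN$, the restriction $\chi_v$ to $G_{\Q_v}$ is then determined by the action of $g$ on $v^{1/p}$.

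Suppose that $\val\chi(\theta_q)\ne s$, and take $c$ and $b$ as in Lemma \ref{firstorder}. Changing $c$ by $\partial P$ and $b$ by $P\cup\chi$, with $P\in E[p]$, we may assume that $c$ lies in the span of the $c_i$. For every $d$,
\[
d\cup b+f_{d,c}\cup\chi
\]
is a $2$-cocycle with values in $\mu_p$. Its local invariants at the primes dividing $pNq$ add up to zero.

At $v\mid pN$, the cochain $b$ satisfies $\partial b=c\cup\chi_v$ and becomes a finite cocycle over the unramified extension cut out by $\chi_v$. These conditions determine it up to a finite cocycle, which pairs trivially with $d$. Hence the invariant is $H_{v,\chi_v}(d,c)$, for a bilinear form which depends only on $v$ and $\chi_v$. (It is defined for those $c$ which admit such a local cochain, and we fix a bilinear extension to all $c$.)

At $q$ we have $d=\partial P_d$ with $P_d=(g-1)^{-1}d(g)$. So our cocycle is cohomologous to $(f_{d,c}-P_d\cup c)\cup\chi$. The first factor is an unramified homomorphism to $\mu_p$. By the formula for the tame symbol and our normalization of $\chi$, the invariant is the value of this homomorphism at $g$, up to a universal sign. Consequently $c$ lies in the right kernel of
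\[
B_g(d,c)=f_{d,c}(g)-[P_d,c(g)]\pm\sum_{v\mid pN}H_{v,\chi_v}(d,c).
\]
This form depends only on $g$. It remains to show that it is rarely degenerate.

Let $\mathcal H=\Gal(F_p/\Q(E[p]))$. On the commutator subgroup of $\mathcal H$ the $c_i$ vanish, the $f_{d,c}$ are additive, and the action on the $v^{1/p}$ is trivial. For $\tau$ in this subgroup we thus have $B_{g\tau}(d,c)=B_g(d,c)+f_{d,c}(\tau)$. For $\sigma,\sigma'\in\mathcal H$, the relation $\partial f_{d,c}=d\cup c$ gives
\[
f_{d,c}(\sigma\sigma'\sigma^{-1}\sigma'^{-1})=[d(\sigma'),c(\sigma)]-[d(\sigma),c(\sigma')].
\]
The map $(c_i)_i:\mathcal H\to E[p]^s$ is surjective, because $E[p]$ is absolutely irreducible and $H^1(\Q(E[p])/\Q,E[p])=0$. Choose $\sigma$ and $\sigma'$ whose images are supported in the $i$-th coordinate and have Weil pairing $-1$ there. The matrix of $f$ at their commutator has a single non-zero entry, equal to $2$, in position $(i,i)$. The product of these commutators over $i$ is an element $\tau$ whose matrix is twice the identity.

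So $\det B_{g\tau^j}$ is a polynomial of degree $s$ in $j\in\F_p$. It follows that $B_g$ is degenerate for a proportion at most $s/p$ of the elements $g$ considered, and these form a proportion at most $1/(p-1)$ of $\Gal(F_p/\Q)$. We add to $\mathcal C_p$ the conjugacy classes which consist entirely of such degenerate elements.
\end{proof}

\subsection{Proof of Theorem \ref{integral}}
Put $\nu(S)=r_E+\spl(S)+2b_2(S)$. By \cite[Th\'eor\`eme 20]{Ser81}, the sum of $1/\ell$ over the primes with $a_\ell=2$ converges, and the supersingular primes have density zero.

Fix $Y>N$ such that all primes greater than $Y$ are admissible. The integers divisible by a prime $\ell>Y$ with $a_\ell=2$ have upper density tending to $0$ as $Y\to\infty$. In (1) and (2) it is therefore enough to treat, for each $Y$, the levels $S$ with no such prime factor.

(1) We may assume that $\nu(S)\ge1$. Then $\theta_S$ has augmentation zero, by (\ref{norm}) and the case of level $1$ of Corollary \ref{weighted}.

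Let $p\le Y$ be a prime which is not invertible in $R$. The good primes with $a_\ell\equiv2\bmod p$ have positive density, since they include those which split in $\Q(E[p])$. By Lemmas \ref{elementary} and \ref{regular}, we have $\ord_p(\theta_S)\gg\LL$ for almost all $S$, whereas $\nu(S)\le r_E+2Y$.

Let $p>Y$. Let $S_0$ be the product of the primes $\ell\mid S$ which are bad or satisfy $a_\ell=2$. They are less than $p$, so $\Gamma_S=\Gamma_{S/S_0}$. The factor in (\ref{norm}) lies in $I$ if $\ell$ is split multiplicative, and in $I^2$ if $a_\ell=2$. Corollary \ref{weighted} for $S/S_0$ now gives $\ord_p(\theta_S)\ge\nu(S)$.

\medskip
For the rest of the proof, let $\mathscr P$ be the set of ordinary primes $p>Y$ with $p\notin R^\times$ and $\Sha(E/\Q)[p]=0$. It has positive lower density, and $s=r_E$ in Proposition \ref{prime} for $p\in\mathscr P$.

(2) Put $\mathscr P_x=\mathscr P\cap[\LL^2,\LL^3]$ and $z=\exp(\sqrt\LL)$. For large $x$,
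\[
1\ll\sum_{p\in\mathscr P_x}\frac1{p-1}\le\frac12,\qquad\sum_{p\in\mathscr P_x}\frac1{p^2}=o(\LL^{-2}).
\]
Consider a union of conjugacy classes of proportion $\delta$ in a Galois extension of $\Q$ whose degree and product of ramified primes are $\LL^{O(1)}$. Under GRH, \cite[Th\'eor\`eme 4 and Proposition 6]{Ser81} and partial summation show that the primes in $(z,x]$ with Frobenius in this set satisfy
\begin{equation}\label{grh}
\sum1/\ell=\delta(\LL-\log_2z)+O_A(\LL^{-A})\quad\text{for every }A .
\end{equation}

Call $(p,q)$ a \textit{candidate} for $S$ if $p\in\mathscr P_x$ and $q>z$ is a prime factor of $S$ with $q\equiv1\bmod p$. By (\ref{grh}) and the first two terms of inclusion-exclusion, the primes $q\in(z,x]$ which are congruent to $1$ modulo some $p\in\mathscr P_x$ satisfy $\sum1/q\gg\LL$. By (\ref{sieve}), almost all $S$ have a candidate. We bound the proportion of $S$ having a candidate with one of three defects.
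\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The Frobenius of $q$ lies in $\mathcal C_p$, or some prime $\ell\le Y$ is a $p$-th power modulo $q$. These conditions have density $O_Y(p^{-2})$, so the proportion is $\ll_Y\sum_p\LL/p^2=o(1)$.
\item A prime factor $\ell>z$ of $S/q$ has $a_\ell\equiv2\bmod p$. By (\ref{densities}) and (\ref{grh}), the proportion is $\ll\sum_p(\LL/p)^2=o(1)$.
\item A prime factor $\ell\in(Y,z]$ of $S$ has $a_\ell\equiv2\bmod p$. The non-zero integer $a_\ell-2$ has $O(\sqrt\LL)$ prime factors, and $\sum_q1/q\ll1/\LL$ for each $p\in\mathscr P_x$. So the proportion is $\ll\LL^{-1/2}\sum_{\ell\le z}1/\ell=o(1)$.
\end{enumerate}
Take a candidate with no defect, and let $\chi$ have order $p$ and conductor $q$. Then $\val\chi(\theta_q)=r_E$. For $\ell\mid S/q$ and $x$ large, the factor $a_\ell-\chi(\ell)-\epsilon(\ell)\chi(\ell)^{-1}$ has valuation $1$ if $\ell$ is split multiplicative, $2$ if $a_\ell=2$, and $0$ otherwise. Hence
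\[
\ord_R(\theta_S)\le\ord_p(\theta_S)\le\val\chi(\theta_S)=\nu(S).
\]

(3) Let $\mathscr P'$ be a finite subset of $\mathscr P$. By Proposition \ref{prime} and Lemma \ref{basic}, we have $\ord_R(\theta_q)\le r_E$ unless $q\not\equiv1\bmod p$ for all $p\in\mathscr P'$, or the Frobenius of $q$ lies in $\mathcal C_p$ for some $p\in\mathscr P'$. By Chebotarev's theorem, these exceptional $q$ have density at most
\[
\prod_{p\in\mathscr P'}\Bigl(1-\frac1{p-1}\Bigr)+O\Bigl(\sum_{p>Y}p^{-2}\Bigr).
\]
Let $\mathscr P'$ increase to $\mathscr P$, and then let $Y\to\infty$. If every $p\notin R^\times$ is admissible, the opposite inequality for good $q$ follows from Corollary \ref{weighted}. \qed

\end{document}
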